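\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ep}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\col}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{Normal subgroups of the symmetry groups of Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
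We study arbitrary normal subgroups of the group of inner symmetries of a Lie algebroid, a Poisson manifold, a singular foliation or an NQ-manifold. The displacements of the elements of a normal subgroup generate an ideal $I$ of functions on the base.

We prove that the subgroup contains the elementary congruence subgroup of level $I^k$, where $k$ depends only on the dimension of the base. No regularity is assumed. This extends the simplicity theorems of Thurston and Banyaga to singular geometric structures.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The infinitesimal symmetries of a Lie algebroid $A\to M$ form a crossed module, which maps each section of $A$ to an inner derivation. Zambon and Zhu \cite{ZZ} integrated strict actions of Lie 2-algebras, that is, morphisms into this crossed module, to 2-group actions on a Lie groupoid $\Gamma$. In that process sections of $A$ turn into bisections of $\Gamma$. Here we look at the whole group $\cG$ of bisections generated by compactly supported time-dependent sections, and ask: \emph{what are its normal subgroups?} Equivalently, what can an action of $\cG$ forget?

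For $A=TM$ with $M$ connected, $\cG$ is simple by Thurston's theorem \cite{Th}, which builds on work of Epstein \cite{Ep} and Herman \cite{He}. Banyaga \cite{Ba} and Rybicki \cite{Ry3} proved the symplectic and contact versions. For a singular structure simplicity fails badly: every invariant ideal $I\subset C^\infty(M)$ gives a normal subgroup, consisting of the elements which act as the identity modulo $I$. We show that these account for all normal subgroups that move points, up to replacing $I$ by a fixed power.

More precisely, let $m=\dim M$, let $N\subset\cG$ be any normal subgroup, and let $I$ be the ideal generated by the functions $u\circ f-u$, for $u\in C^\infty(M)$ and $f\in N$. Then:
\begin{center}
\fbox{\parbox{0.85\textwidth}{$N$ contains every bisection generated by a time-dependent section of $A$ with coefficients in $I^{100m^3}$.}}
\end{center}
This is Cor.~\ref{algebroid}. It follows from our main result, Thm.~\ref{main}, which also applies to Poisson and Jacobi manifolds, to singular foliations and to NQ-manifolds of any degree. The subgroup $N$ need not be closed, and its elements may be infinitely tangent to the identity along an arbitrary closed set.

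The statement has the form of the sandwich theorems for linear groups over a ring, due to Bass \cite{Bass} and, with powers of ideals, to Wilson \cite{Wi}. For intransitive groups of diffeomorphisms, the closest results we know are the following. Rybicki proved perfectness for regular foliations \cite{Ry1} (see also \cite{HR}\cite{HRT}), and a simplicity criterion for groups without fixed points \cite{Ry2}. Sergeraert \cite{Se} and Fukui \cite{Fu} studied commutators near a fixed point. McDuff \cite{Mc} studied the normal subgroups due to the ends of an open manifold. Ideals in the Lie algebra of sections of a Lie algebroid are treated in \cite{GG}.

Our proof uses none of these results, nor Herman's theorem. It does borrow four classical ideas: the displacement trick for commutators \cite{Ep}, transport by iterating a small translation \cite{Ma2}, infinitely many disjoint supports (\cite{Ma1}, and \cite{Av} in the smooth case), and Moser's iteration \cite{Mo}. We do not classify the subgroups lying within one sandwich; in particular we say nothing about subgroups acting trivially on $M$. The exponent is not optimized.\\

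\noindent\textbf{Organization of the text:}
\S\ref{sec:sym} introduces a class of Lie algebras covering all the above cases, and the groups integrating them. In \S\ref{sec:normal} we prove the main theorem, and \S\ref{sec:ex} contains examples. The longer proofs are in the appendix.\\

\noindent\textbf{Notation and conventions:}
$M$ is a manifold of dimension $m\ge1$, embedded as a closed submanifold of some $\R^d$ with coordinates $x_1,\dots,x_d$. Distances are Euclidean. A \emph{path} is a section of a vector bundle which depends smoothly on $t\in[0,1]$ and is supported in a fixed compact set. A path \emph{lies in} an ideal $J\subset C^\infty(M)$ if it is a finite sum $\sum\eps_iw_i$, where $\eps_i\in J$ and the $w_i$ are paths. We write $(h,g)=hgh^{-1}g^{-1}$.

\section{Infinitesimal and global symmetries}\label{sec:sym}

We define the Lie algebras we work with (\S\ref{sec:inf}) and their groups (\S\ref{sec:glo}). Then we compute the generator of a product of commutators (\S\ref{sec:comm}).

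\subsection{Background on infinitesimal symmetries}\label{sec:inf}

Let $E\to M$ be a vector bundle and $\cE:=\Gamma_c(E)$. A \emph{covariant differential operator} (CDO) is a linear operator $D$ on sections with $D(uY)=uDY+\underline D(u)Y$, for a vector field $\underline D$ called its symbol.

\begin{defi}\label{pres}
A \emph{presented Lie algebra of order $\ell$} consists of a linear differential operator $X\mapsto D_X$ of order $\le\ell$ from sections of $E$ to CDOs on $E$, and of a subspace $K\subset\cE$, subject to the conditions below. Put $[X,Y]:=D_XY$ and $\rho(X):=\underline{D_X}$. For a path $X$ define the flow $\phi^X$ by $\partial_t\phi^X_t=D_{X_t}\phi^X_t$, $\phi^X_0=1$. We require:
\begin{itemize}
\item $[\cdot,\cdot]$ induces a Lie bracket on $\g:=\cE/K$, and $\rho$ induces a Lie algebra morphism from $\g$ to the vector fields on $M$;
\item $K$ is preserved by all $(\phi^X_t)^{\pm1}$, and is closed under $C^\infty$-limits with supports in a fixed compact set.
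\end{itemize}
\end{defi}

This is a variant of the QD-algebroids and Loday algebroids of \cite{Gr}\cite{GKP}. The operator $\phi^X_t$ is the push-forward by a vector bundle automorphism covering the flow of $-\rho(X_t)$, so it also acts on functions and on jets.

\begin{ep}\label{list}
In a)--d) the order is $\ell=1$.
\begin{itemize}
\item[a)] A Lie algebroid $E=A$, with $K=0$.
\item[b)] A Poisson or Jacobi bracket on a line bundle $E$, with $K=0$.
\item[c)] A singular foliation which is the image of a vector bundle map $\rho\colon E\to TM$. Choose an almost Lie algebroid bracket on $E$ \cite{LLR} and put $K=\ker(\rho|_{\cE})$.
\item[d)] An NQ-manifold $(\cM,Q)$, for instance that of a Courant algebroid. Here $\Gamma(E)=\chi_{-1}(\cM)$ is the space of vector fields of degree $-1$, $D_XY=[[Q,X],Y]$ and $K=\ker[Q,\cdot]$. So $\g$ consists of the inner symmetries $[Q,X]$.
\item[e)] A volume form $\mathrm{vol}$, with $E=\wedge^{m-2}T^*M$, $\iota_{\rho(X)}\mathrm{vol}=dX$, $D_X=\mathcal L_{\rho(X)}$, $K=\ker\rho$ and $\ell=2$.
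\end{itemize}
In c)--e), $K$ is invariant because the map defining it intertwines $\phi^X$ with the push-forward of vector fields.
\end{ep}

We fix a presented Lie algebra, put $n:=\ell+2$, and write $\equiv$ for equality modulo $K$.

\subsection{Global symmetries}\label{sec:glo}

Derivatives and integrals of $K$-valued paths are $K$-valued. Hence $\partial_tZ\equiv[X,Z]$ implies $Z\equiv\phi^XZ_0$. It follows that $\phi_t^X$ induces an automorphism of $\g$, which depends only on $X$ modulo $K$, and that
$$\phi^{X*Y}\equiv\phi^X\phi^Y\qquad\text{for }X*Y:=X+\phi^XY.$$
So the paths in $\cE$, modulo $K$-valued paths, form a group under $*$. The inverse of $X$ is $-(\phi^X)^{-1}X$.

\begin{defi}\label{integ}
An \emph{integration} of $\g$ is a group $\cG$ acting on $M$, with a surjective homomorphism $\ev$ from the group of paths to $\cG$, such that
\begin{itemize}
\item $\ev(X)$ acts on $M$ by the diffeomorphism underlying $\phi^X_1$,
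\item $\ev(\phi^X_1Y)=\ev(X)\ev(Y)\ev(X)^{-1}$.
\end{itemize}
\end{defi}

The usual groups of time-one maps are integrations. Examples are the bisections of any Lie groupoid with Lie algebroid $A$, the inner automorphisms $\phi_1^X$ of $A$ (integrable or not), Hamiltonian diffeomorphisms, and the inner automorphisms of a singular foliation or NQ-manifold. In each case we mean the elements generated by paths. From now on $\cG$ is any integration.

\subsection{Sums of brackets and products of commutators}\label{sec:comm}

We need to record \emph{how} a section is written as a sum of brackets. Let
$$V:=\Gamma_c(\Jet^{n-1}E\otimes E),$$
and write $P\otimes Q$ for $j^{n-1}P\otimes Q$. Since the bracket has total order $\le n-1$, there is a well-defined first order differential operator
$$\partial\colon V\to\cE,\qquad P\otimes Q\mapsto[P,Q].$$
Flows act on $V$ by $\phi(P\otimes Q)=\phi P\otimes\phi Q$, and $\partial\phi\equiv\phi\partial$. This action of $\phi^X$ is generated by a CDO whose coefficients involve at most $2n-3$ derivatives of $X$.

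Fix paths $G_1,\dots,G_r$ and put $g_i:=\ev(G_i)$, $\gamma_i:=\phi_1^{G_i}$. To a tuple of paths $Y=(Y_1,\dots,Y_r)$ we associate the time-dependent operators
$$\alpha_i:=(\phi^{-Y_i})^{-1},\quad \beta_i:=\alpha_i\gamma_i\alpha_i^{-1}\gamma_i^{-1},\quad W_i:=\beta_1\cdots\beta_{i-1}\alpha_i,\quad \Pi:=\beta_1\cdots\beta_r.$$
We also put $T_YZ:=\sum_iW_i(1-\gamma_i)Z_i$ and
\begin{equation}\label{Psi}
\Psi(Y):=-\sum_iW_i\int_0^1G_{i,s}\otimes\phi^{G_i}_sY_i\,ds.
\end{equation}

\begin{lemma}\label{comm}
\begin{itemize}
\item[a)] $\ev(\partial\Psi(Y))=\prod_i(h_i,g_i)$, where $h_i:=\ev(-Y_i)^{-1}$. Further $\phi^{\partial\Psi(Y)}\equiv\Pi$.
\item[b)] Let $Z$ be a tuple of paths vanishing at $t=0$, and $\Delta_i:=\partial_tZ_i+[Y_i,Z_i]$. Then the derivative of $\Psi$ satisfies
$$\partial\big(\Psi'(Y)\Delta\big)\equiv\Pi\,\partial_t\big(\Pi^{-1}T_YZ\big).$$
\end{itemize}
\end{lemma}
We prove Lemma \ref{comm} in Appendix \ref{app:comm}.

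\section{Normal subgroups}\label{sec:normal}

We state the main theorem in \S\ref{sec:what}. Its proof has three parts:
\begin{itemize}
\item \S\ref{sec:lin}: solve the linearized problem, by commutative algebra;
\item \S\ref{sec:formal}: solve the actual problem up to a flat error;
\item \S\ref{sec:flat}: remove the flat error.
\end{itemize}

\subsection{What is a congruence subgroup?}\label{sec:what}

For $f\in\cG$ let $I_f\subset C^\infty(M)$ be the ideal generated by all $u\circ f-u$. By Hadamard's lemma it is generated by the $d$ compactly supported functions $x_a\circ f-x_a$. We have $I_{f^{-1}}=I_f$ and $I_{fg}\subset I_f+I_g$, and $f$ preserves every ideal containing $I_f$.

Let $I_\rho$ be the ideal generated by all $\rho(X)u$ with $X\in\cE$. Suppose $f=\ev(X)$, and that the $(n-1)$-jets of finitely many sections $B_l\in\cE$ span $\Jet^{n-1}E$ over the support of $X$. The formula $\phi^X_1u-u=\int_0^1\rho(X_t)\phi_t^Xu\,dt$ gives
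\begin{equation}\label{anchor}
I_f\subset\big(\rho(B_l)x_a\big)_{l,a}\subset I_\rho .
\end{equation}

\begin{defi}
The \emph{level} of a subgroup $N\subset\cG$ is the ideal $\sum_{f\in N}I_f$. For an ideal $I$, the \emph{congruence subgroup} is $\cC(I):=\{f\in\cG: I_f\subset I\}$. The \emph{elementary congruence subgroup} $\El(I)$ is generated by the elements $\ev(\partial v)$, where $v$ is a path in $V$ lying in $I$. In other words, it is generated by the time-one maps of finite sums
$$X_t=\sum_i[P_{i,t},\eps_iQ_{i,t}],\qquad\eps_i\in I.$$
\end{defi}

The level of a normal subgroup is a $\cG$-invariant ideal contained in $I_\rho$. Conversely, if $I$ is invariant then $\cC(I)$ and $\El(I)$ are normal.

\begin{thm}\label{main}
Let $\cG$ be an integration of a presented Lie algebra of order $\ell$ over a manifold of dimension $m$. Let $N\subset\cG$ be a normal subgroup, and $I$ its level. Then
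$$\boxed{\;\El(I^k)\subset N\subset\cC(I),\qquad k=30(\ell+2)m^3.\;}$$
\end{thm}

The next proposition, proved in Appendix \ref{app:level}, says that the sandwich determines its ideal up to radical, and that all possible radicals occur.

\begin{prop}\label{level}
Let $I\subset I_\rho$ be an invariant ideal and $k\geq 1$. The level of any subgroup between $\El(I^k)$ and $\cC(I)$ has the same radical as $I$. For $k\ge n$ we have $\El(I^k)\subset\cC(I)$.
\end{prop}

For Lie algebroids there is no need to mention brackets:

\begin{cor}\label{algebroid}
In Ex.~\ref{list} a) and c), a normal subgroup of level $I$ contains $\ev(X)$ for every path $X$ lying in $I^{100m^3}$.
\end{cor}
\begin{proof}
Let $k=90m^3$. We compute modulo the paths $\partial v$ with $v$ in $I^k$. If $q$ is a time-dependent function in $I^k$, then
$$q\big(\rho(P)(u)\,Q+\rho(Q)(u)\,P\big)=[P,uqQ]-[uP,qQ]$$
is zero in this sense. Hence $q\,\rho(P_1)(u_1)\cdots\rho(P_{m+1})(u_{m+1})\,P_0$ is alternating in $P_0,\dots,P_{m+1}$. It therefore vanishes, because $\det(\rho(P_i)u_j)_{i,j=1}^{m+1}=0$. So every path lying in $I^kI_\rho^{m+1}\supset I^{100m^3}$ has the form $\partial v$ with $v$ in $I^k$, and Thm.~\ref{main} applies.
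\end{proof}

The inclusion $N\subset\cC(I)$ in Thm.~\ref{main} holds by definition. Each generator of $\El(I^k)$ involves only finitely many elements of $N$. So for the rest of this section we fix $f_1,\dots,f_s\in N$, and put
$$F:=\langle f_1,\dots,f_s\rangle\subset N,\qquad J:=I_{f_1}+\dots+I_{f_s}.$$
The ideal $J$ is finitely generated, and $F\subset\cC(J)$. We have to show that $\El(J^k)\subset N$.

\subsection{The linearized problem}\label{sec:lin}

The first lemma is the reason why $k$ does not depend on $s$.

\begin{lemma}\label{powers}
For all $q\ge1$ we have $J^{(m^3+2m)q}\subset\sum_{f\in F}I_f^q$.
\end{lemma}
\begin{proof}
Put $b=(m^3+2m)q$ and $J'=\sum_fI_f^q$. As $J$ is compactly supported, it is enough to find for each $x\in M$ a function, non-zero at $x$, which multiplies $J^b$ into $J'$. This is clear if $F$ moves $x$. Otherwise, by Nakayama's lemma it suffices to prove $J^b\subset J'+\mathfrak m_xJ^b$, where $\mathfrak m_x$ is the vanishing ideal of $x$.

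Let $T=T_xM$ and $U=J/\mathfrak m_xJ$, a finite dimensional vector space. For $f\in F$, the map $u\mapsto u\circ f-u$ induces a $U$-valued derivation at $x$, that is, an element $\tau(f)\in T\otimes U$. We have $\tau(gf)=d_xg\cdot\tau(f)+\tau(g)$. So we obtain a homomorphism from $F$ to the affine group $GL(T)\ltimes(T\otimes U)$. The \emph{components} $\langle\xi,\tau(f)\rangle$, for $\xi\in T^*$ and $f\in F$, span $U$. Let $\mathfrak q\subset\Sym U$ be the ideal generated by their $q$-th powers. It suffices to show that $\Sym^bU\subset\mathfrak q$.

Let $H$ be the real Zariski closure of the image of $F$. It is a Lie group with finitely many connected components, and the translation part $\tau$ of each of its elements still satisfies $\langle\xi,\tau\rangle^q\in\mathfrak q$. Let $\mathfrak t$ be the space of translations in its Lie algebra $\mathfrak h$. For a basis $\xi_1,\dots,\xi_m$ of $T^*$ put $U_a=\langle\xi_a,\mathfrak t\rangle$. By polarization $\Sym^qU_a\subset\mathfrak q$.

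Since $\dim\mathfrak h/\mathfrak t\le m^2$, we can add at most $m^3$ vectors to $\sum U_a$ to obtain a subspace $U'$ with $\mathfrak h\subset\mathfrak{gl}(T)\ltimes(T\otimes U')$. The $H$-orbit of $0$ in $T\otimes(U/U')$ is then finite. Its barycenter $\tau_0$ is fixed, so $\tau(f)=\tau_0-d_xf\cdot\tau_0$ modulo $T\otimes U'$. Hence $\dim U/U'\le m$.

Thus $U$ is the sum of $U_1,\dots,U_m$ and of at most $m^3+m$ lines spanned by components. The $q$-th power of each of these summands lies in $\mathfrak q$, and the claim follows from the pigeonhole principle.
\end{proof}

Define
$$b:=2n(m^3+2m),\qquad c':=b+n,\qquad c:=c'+3n+1.$$
Then $2c+c'=3b+9n+2\le k$. For each $f\in F$ choose a path with time-one map $f$, and denote its flow at time one by $\phi_f$.

\begin{lemma}\label{linear}
There are finitely many sections $A_i=P_i-\phi_{e_i}P_i$, with $P_i\in J^c\cE$ and $e_i\in F$, such that $J^{c+c'}V\subset\sum_iA_i\otimes\cE$.
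\end{lemma}
\begin{proof}
$V$ is a module over the ring $\Lambda$ of sections of the $(n-1)$-jet bundle of $M\times\R$. A function $u$ gives two elements of $\Lambda$, namely $u\cdot1$ and $\hat u:=j^{n-1}u$. They send $P\otimes Q$ to $P\otimes uQ$ and $uP\otimes Q$ respectively. The ideal $\mathfrak n$ generated by all $\hat u-u$ satisfies $\mathfrak n^n=0$.

Let $V_c$ be the $\Lambda$-submodule spanned by the $P\otimes Q$ with $P\in J^c\cE$. Let $V'$ be the span of the $(P-\phi_fP)\otimes Q$ with $P\in J^c\cE$ and $f\in F$. For such $P$ and $f$, expanding the products shows that
$$\prod_{i=1}^n(\hat u_i-\phi_fu_i)\cdot(P\otimes Q)\quad\text{and}\quad\prod_{i=1}^n(\widehat{\phi_fu_i}-\phi_fu_i)\cdot(\phi_fP\otimes Q)$$
agree modulo $V'$. The second expression is zero. So the ideal $\mathfrak a_f$ generated by all $\hat u-\phi_fu$ satisfies $\mathfrak a_f^nV_c\subset V'$.

Now $I_f\subset\mathfrak a_f+\mathfrak n$, hence $I_f^{2n}\subset\mathfrak a_f^n$. By Lemma \ref{powers} we get $J^bV_c\subset V'$. Similarly, $u\in\hat u+\mathfrak n$ gives $J^{c+n}V\subset V_c$. Thus $J^{c+c'}V\subset V'$. Finitely many $A_i$ suffice, because $J^{c+c'}V$ is a finitely generated $C^\infty(M)$-module.
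\end{proof}

\subsection{The formal problem}\label{sec:formal}

We call a path \emph{flat} if it lies in $J^p$ for every $p$. We say that an operator \emph{raises the order by $p$} if it sends paths lying in $J^q$ to paths lying in $J^{q+p}$, for all $q\ge 0$. Additional smooth parameters are allowed.

\begin{lemma}\label{order}
Let $p\ge2n$. If $X$ lies in $J^p$, then $(\phi^X)^{\pm1}-1$ raises the order by $p-2n$, on $\cE$ and on $V$. If $X,X'$ lie in $J^{2n}$ and $X-X'$ lies in $J^p$, the same holds for $(\phi^X)^{\pm1}-(\phi^{X'})^{\pm1}$.
\end{lemma}
\begin{proof}
By the Leibniz rule, the generator of $\phi=\phi^X$ raises the order by $p-2n$, and its symbol lies in $J$. We have $\phi_t-1=\int_0^tD_{X_s}\phi_s\,ds$ and $\phi^{-1}-1=-(\phi-1)\phi^{-1}$. Applied to functions, these formulas show that $\phi^{\pm1}$ preserves $J$, hence the order. The first claim follows from the same formulas. For the second use
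$\phi^X_t-\phi_t^{X'}=\int_0^t\phi^X_t(\phi^X_s)^{-1}D_{X_s-X'_s}\phi^{X'}_s\,ds$.
\end{proof}

\begin{prop}\label{formal}
If $v$ lies in $J^{2c+c'}$, then $\ev(\partial v)\in N\cdot\ev(\partial v')$ for some flat path $v'$.
\end{prop}
\begin{proof}
Take $P_i,e_i,A_i$ from Lemma \ref{linear}, and view $P_i$ as a constant path. We apply \S\ref{sec:comm} to $G_i:=P_i*(\phi_{e_i}P_i)^{-1}$. Then $g_i=(\ev(P_i),e_i)$ belongs to $N$. By Lemma \ref{order}, $G_i$ lies in $J^c$ and $G_i-A_i$ lies in $J^{2c-2n}$.

Let $Y,Y'$ lie in $J^c$, and $Y-Y'$ in $J^p$ with $p\ge c$. Then
\begin{equation}\label{lin}
\Psi(Y)-\Psi(Y')+\sum_iA_i\otimes(Y_i-Y_i')\quad\text{lies in }J^{p+2c-3n}=J^{p+1+c+c'}.
\end{equation}
Indeed, in eq.~\eqref{Psi} first replace $W_i(Y')$ by $W_i(Y)$. In the resulting expression, which is linear in $Y-Y'$, replace $W_i(Y)$ and $\phi^{G_i}_s$ by $1$, and $G_i$ by $A_i$. Taking $(n-1)$-jets lowers the order by less than $n$. So by Lemma \ref{order} each replacement causes an error in $J^{p+2c-3n}$.

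Put $Y^{(c)}=0$, and suppose that $v-\Psi(Y^{(p)})$ lies in $J^{p+c+c'}$. By Lemma \ref{linear} it equals $-\sum A_i\otimes Z_i$ with $Z$ in $J^p$. Put $Y^{(p+1)}=Y^{(p)}+Z$; by \eqref{lin} the induction continues.

Let $\eps=(\eps_1,\eps_2,\dots)$ be a finite list of generators of $J$, and write $Y^{(p+1)}-Y^{(p)}=\sum_{|\nu|=p}\eps^\nu Z_\nu$. By Borel's lemma there is a family of paths, smooth in auxiliary variables $y$, with Taylor series $\sum y^\nu Z_\nu$. Substituting $y=\eps$ we obtain $Y$ such that $Y-Y^{(p)}$ lies in $J^p$ for all $p$. By \eqref{lin}, $v-\Psi(Y)$ is flat, and so is $v':=\Pi^{-1}(v-\Psi(Y))$. By Lemma \ref{comm} a) we have $\partial v\equiv\partial\Psi(Y)*\partial v'$ and $\ev(\partial\Psi(Y))\in N$.
\end{proof}

\subsection{The flat problem}\label{sec:flat}

\begin{prop}\label{flat}
If $v$ is flat, then $\ev(\partial v)\in N$.
\end{prop}

Prop.~\ref{formal} and Prop.~\ref{flat} together prove Thm.~\ref{main}. We prove Prop.~\ref{flat} in Appendix \ref{app:flat}, and explain the idea here.

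A commutator of two elements supported in a set displaced by some $f_i$ belongs to $N$. We write $\ev(\partial v)$ as a finite product of such commutators, using Newton's method. The difficulty is that $1-e^{\sigma D_B}$ approximates $-\sigma[B,\cdot]$ only at frequencies well below $1/\sigma$, and the frequencies grow at each step. So we take each $g_i$ to be the flow of $\sigma B$, where $\sigma$ takes smaller and smaller constant values on a sequence of disjoint regions. At each step we first carry the error to a region where $\sigma$ is small enough, and remove it there.

\section{Examples}\label{sec:ex}

We begin with the consequences for simplicity. The fixed point set $M^N$ of a normal subgroup $N$ is closed and invariant.

\begin{cor}\label{simple}
Assume that $\cG$ has no fixed point.
\begin{itemize}
\item[a)] The commutator subgroup of $\cG$ equals $\El(C_c^\infty(M))$. It is perfect, and is contained in every normal subgroup without fixed points.
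\item[b)] For a Lie algebroid or singular foliation, $\cG$ is perfect. If $M$ is compact, the maximal normal subgroups of $\cG$ are exactly the pointwise stabilizers of the minimal non-empty closed invariant subsets.
\end{itemize}
\end{cor}
\begin{proof}
a) A normal subgroup without fixed points has level $C_c^\infty(M)$. By Thm.~\ref{main} it contains $\El(C_c^\infty(M))$, which contains all commutators by Lemma \ref{comm} a). It remains to show that $M^{(N,N)}=M^N$ for normal $N$, and to apply this to $\cG$ and $(\cG,\cG)$.

Let $f\in N$ displace a neighbourhood $U$ of $x$. Cutting off sections, we find elements of $\cG$ with arbitrarily small support which move $x$. Hence there are $h_1,h_2$ supported in $U$ which do not commute on the orbit of $x$. The elements $(h_i,f)\in N$ agree with $h_i$ on $U$. So $(N,N)$ acts non-trivially on this orbit and, being normal, moves $x$.

b) The proof of Cor.~\ref{algebroid} gives $\El(C_c^\infty(M))=\cG$. So a proper normal subgroup has fixed points, and fixes some minimal set $Z$ pointwise. The pointwise stabilizer of $Z$ is proper and has fixed point set $Z$. A proper normal subgroup containing it has a non-empty fixed point set inside $Z$, hence equal to $Z$.
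\end{proof}

For $A=TM$ with $M$ connected, a) and b) give Thurston's theorem.

\begin{ep}[Strict actions]
Let $M$ be compact, and let $\mu$ be a strict action of a Lie 2-algebra $\mathfrak h[1]\oplus\mathfrak k$ on an integrable Lie algebroid. In the integrated action of \cite{ZZ}, the group $H$ acts on $\Gamma$ through the bisections generated by the sections $\mu(w)$, $w\in\mathfrak h$. Suppose that no leaf is fixed pointwise by $H$. By Cor.~\ref{simple}, every element of $\cG$ is then a finite product of conjugates of these bisections.
\end{ep}

\begin{ep}[Poisson manifolds]
On any Poisson manifold, a normal subgroup of level $I$ of the Hamiltonian group contains the flows of all Hamiltonians $\sum_i\{P_{i,t},\eps_iQ_{i,t}\}$ with $\eps_i\in I^{90m^3}$. The brackets cannot be omitted, because of the Calabi homomorphism. On a closed connected symplectic manifold, every time-dependent Hamiltonian of mean zero has the form $\sum_a\{x_a,Q_{a,t}\}$. So we recover Banyaga's theorem that the Hamiltonian group is simple.
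\end{ep}

\begin{ep}[A fixed point]
Let $M$ be closed and connected with $m\ge2$, and let $\g$ consist of the vector fields vanishing at $x$. Suppose that $N$ contains an element which is not infinitely tangent to the identity at $x$. Its level $I$ then contains a function vanishing to some finite order $q$. As $GL^+(T_xM)$ acts irreducibly on $\mathfrak m_x^q/\mathfrak m_x^{q+1}$, Nakayama's lemma and transitivity on $M\setminus\{x\}$ give $\mathfrak m_x^q\subset I$. Hence $N$ contains the flows of all vector fields vanishing at $x$ to order $100m^3q+1$.
\end{ep}

\begin{ep}[A flat diffeomorphism]
Let $\g$ consist of the compactly supported vector fields on $\R$ vanishing at $0$. Let $f\in\cG$ be the identity for $x\le0$, and equal to $x+e^{-1/x}$ for small $x>0$. The level $I$ of its normal closure $N$ consists of the compactly supported multiples of the functions $e^{-a/x}1_{x>0}$, $a>0$. Here $I^2=I$, and the linear isotopy to an element of $\cC(I)$ is generated by a path lying in $I$. So $N=\cC(I)$.
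\end{ep}

\appendix
\section{Appendix}

Here we supply the three proofs postponed above.

\subsection{Proof of Lemma \ref{comm}}\label{app:comm}

a) The inverse of the path $-Y_i$ is $\alpha_iY_i$. The path $(\alpha_iY_i)*(-\gamma_iY_i)\equiv\alpha_i(1-\gamma_i)Y_i$ has flow $\beta_i$ modulo $K$, and time-one map $(h_i,g_i)$. The product of these paths is $T_YY$. Since $(1-\gamma_i)Y_i=-\int_0^1[G_{i,s},\phi_s^{G_i}Y_i]\,ds$, we have $T_YY\equiv\partial\Psi(Y)$.

b) Let $X$ be a path depending on a parameter, and denote the derivative in the parameter by a prime. Let $\var X$ be the solution of $\partial_tR\equiv[X,R]+X'$ with $R_0=0$, which is unique modulo $K$. Then $(\phi^X)'\equiv[\var X,\phi^X\,\cdot\,]$, since both sides solve the same linear equation. Using this and the skew-symmetry of the bracket modulo $K$, substitution in the defining equation gives
$$\var(X*\tilde X)\equiv\var X+\phi^X\var\tilde X,\qquad\var(\gamma_iX)\equiv\gamma_i\var X.$$
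Now vary $Y$ in the direction $\Delta$. By the definition of $\Delta$ we have $\var(-Y_i)\equiv-Z_i$. The rules above give $\var(\alpha_iY_i)\equiv\alpha_iZ_i$, and then $\var(T_YY)\equiv T_YZ$. Therefore
$$(T_YY)'\equiv\partial_t(T_YZ)-[T_YY,T_YZ]\equiv\Pi\,\partial_t(\Pi^{-1}T_YZ).\eqno\square$$

\subsection{Proof of Prop.~\ref{flat}}\label{app:flat}

Put $\delta(x):=(\sum_i|f_i(x)-x|^2)^{1/2}$. This function is Lipschitz, and $\Omega:=\{\delta>0\}$ is relatively compact. Every derivative of a flat path is bounded by a multiple of any given power of $\delta$. In this subsection $k$ denotes an order of differentiation, and $\|\cdot\|_k$ is the $C^k$-norm in $(t,x)$.

\medskip\noindent\textbf{Step 1: Reduction to small paths.}
Let $X=\partial v$ and $v^a:=(\phi^{aX})^{-1}v$ for $a\in[0,1]$. We have $(aX)*\partial(v^a/L)\equiv(a+1/L)X$. So it suffices to show that $\ev(\partial w)\in N$ for $w=v^a/L$, for all $a$ and one large integer $L$. By Lemma \ref{order} there are constants $M_p$, independent of $a$ and $L$, such that all derivatives of $w$ of order $\le p$ are bounded by $M_p(\delta/2)^{p^2}$.

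\medskip\noindent\textbf{Step 2: A coloured cover.}
Choose finitely many $B_l\in\cE$ as in \eqref{anchor}, for all the $f_i$ at once. Their jets span over $\overline\Omega$, and $\delta\le C\max_l|\rho(B_l)|$.

Fix a small $\kappa>0$. Choose a maximal family of points $x_Q\in\Omega$ such that the balls of radius $r_Q/8$ around them are disjoint, where $r_Q:=\kappa\delta(x_Q)$. Near $x_Q$ we use the coordinate $z=(x-x_Q)/r_Q$, and we put $Q:=\{|z|\le30\}\cap M$. Let $l(Q)$ maximize $|\rho(B_l)(x_Q)|$, and write $-\rho(B_{l(Q)})(x_Q)=\varrho_Qe_Q$ with $\varrho_Q>0$ and $e_Q$ a unit vector. For $\kappa$ small we have:
\begin{itemize}
\item on $Q$, $|\delta-\delta(x_Q)|\le\delta(x_Q)/100$ and $|\rho(B_{l(Q)})+\varrho_Qe_Q|\le\varrho_Q/100$;
\item $r_Q\le\varrho_Q$, and $f_{i(Q)}(Q)\cap Q=\emptyset$ for some index $i(Q)$.
\end{itemize}
The sets $\{|z|\le1/2\}$ cover $\Omega$, and by a volume count the sets $Q$ have bounded overlap. So there is a partition of unity $\pi_Q$ on $\Omega$, supported in $\{|z|\le1\}$, with $\|\pi_Q\|_k\le C_kr_Q^{-k}$.

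Call $Q\neq Q'$ neighbours if $Q$ meets $Q'$ or one of the sets $f_i^{\pm1}(Q')$. Since $f_i$ preserves $J$, we have $\delta\circ f_i^{\pm1}\le C\delta$. So neighbours have comparable radii and lie at distance $\le Cr_Q$, and each $Q$ has a bounded number of them. Hence we can assign finitely many colours to the sets $Q$, so that neighbours have different colours and $i(Q)$ depends only on the colour.

On $Q$ put $\eta:=8-\langle z,e_Q\rangle$ and $U_Q:=\{\eta>0,\ |z|<30\}$. Let $U_\col$ be the disjoint union of the $U_Q$ of colour $\col$. It is displaced by some $f\in\{f_1,\dots,f_s\}$. We claim:
\begin{equation}\label{displ}
\text{if $Y,G$ vanish to infinite order off $U_\col$, then }(\ev(-Y)^{-1},\ev G)\in N.
\end{equation}
Indeed, $\phi_fG$ vanishes on $U_\col$, so it is fixed by $\phi_1^{-Y}$. By Def.~\ref{integ}, $\ev(-Y)$ commutes with $f\ev(G)f^{-1}$, which equals $\ev(G)$ modulo $N$.

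\medskip\noindent\textbf{Step 3: Scales, and the paths $G_\iota$.}
Let $\theta_j:=\exp((3/2)^j)$. Choose integers $p_j\ge10$ tending to infinity, with $p_j\le p_{j+1}\le p_j+1$ and $M_{p_j}\le\theta_j$ for large $j$. Put $d_j:=\theta_j^{-1/p_j}$. We consider only $j\ge j_*$, where $j_*$ is large. Then $d_{j+1}\le d_j/10$ and $2^{-j}\kappa d_j/4\ge\theta_j^{-1/4}$.

Let $j_Q$ be the least $j\ge j_*$ with $\delta(x_Q)\ge d_j/4$. For $i\ge0$ put $h_i:=2^{-i}$ and $\sigma_{Q,i}:=\theta_{j_Q+i}^{-2}$, and define subsets of $U_Q$ by
\begin{align*}
R_{Q,i}&:=\{4h_i\le\eta\le12h_i,\ |z|\le22-20h_i\},\\
R^+_{Q,i}&:=\{2h_i\le\eta\le14h_i,\ |z|\le25\}.
\end{align*}
Take cutoffs $\psi_{Q,i}$ equal to $1$ on $R^+_{Q,i}$, supported in $\{h_i\le\eta\le15h_i,\ |z|\le29\}$, with $\|\psi_{Q,i}\|_k\le C_k(h_ir_Q)^{-k}$. For $\iota=(\col,l,\nu)$ with $\nu\in\mathbb Z/4$, define the constant path
$$G_\iota:=\sum_{Q\text{ of colour }\col}\ \ \sum_{i\in\nu}\sigma_{Q,i}\,\psi_{Q,i}\,B_l .$$
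The terms have disjoint supports. Those with $j_Q+i=j$ are finite in number, and have $C^k$-norm at most $C_k\theta_j^{-2}(2^j/d_j)^k$, which tends to zero. So $G_\iota$ is smooth and vanishes to infinite order off $U_\col$. Also $\|G_\iota\|_{2n}\to0$ as $j_*\to\infty$.

We apply \S\ref{sec:comm} to the $G_\iota$, ordered colour by colour. For $\iota$ of colour $\col$ we have $W_\iota=\Pi_\col\omega_\iota$, where $\Pi_\col$ is the product of the $\beta$'s of the earlier colours, and $\omega_\iota$ involves only flows of colour $\col$.

Suppose that each $Y_\iota$ vanishes to infinite order off the set $U_\col$ of its colour, and that $\|Y\|_{2n},\|G\|_{2n}\le\epsilon_0$. Following the flow of $-\rho(B_{l(Q)})$ shows that $x\in U_Q$ has distance at most $2\eta(x)r_Q$ from $M\setminus U_\col$. So the vector fields of colour $\col$ have length at most $C\epsilon_0\eta r_Q$ on $U_Q$. Hence, for $\epsilon_0$ small:
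\begin{itemize}
\item[(i)] $\omega_\iota^{\pm1}$ moves $x\in U_Q$ by at most $\eta(x)r_Q/100$, if $\iota$ and $Q$ have the same colour;
\item[(ii)] $\Pi^{\pm1}$, $\Pi_\col^{\pm1}$ and $W_\iota^{\pm1}$ move every $x$ by at most $\kappa\delta(x)/100$, and change $\delta$ by at most one percent;
\item[(iii)] for fixed $\col$ and $\nu$, the $(n-1)$-jets of the sections $\omega_{(\col,l,\nu)}B_l$ span uniformly over $\overline\Omega$.
\end{itemize}
We fix such an $\epsilon_0$, and then $j_*$.

\medskip\noindent\textbf{Step 4: Estimates at scale $\theta_j$.}
We use smoothing operators $S_\theta$ on paths such that
$$\|S_\theta u\|_{k+p}\le C_{k,p}\theta^p\|u\|_k,\qquad\|u-S_\theta u\|_k\le C_{k,p}\theta^{-p}\|u\|_{k+p},$$
and which enlarge supports in $M$ by at most $C\theta^{-1/2}$. These are the usual ones (extend in $t$, and convolve in charts with a rescaled Schwartz kernel whose higher moments vanish), with the kernel cut off smoothly at radius $\theta^{-1/2}$. The cutoff changes each derivative of the kernel by less than any power of $1/\theta$. Put $c_k:=C_{0,k+2n}$.

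At stage $j$ we write $\theta=\theta_j$ and $|u|_k:=\max_{i\le k}\theta^{-i}\|u\|_i$. The notation $u=O(a)$ means $|u|_k\le C_ka$ for all $k$. The constants must not depend on $j$, on $w$, or on the starting index $j_0$ of Step 6. We call $u$ \emph{negligible} if $u=O(\theta^{-p})$ for all $p$. Notice that $C^j\le C'\theta_j$ for any constant $C$.

Let $\chi_j$ be a fixed smooth function of $\delta^2/d_j^2$ with values in $[0,1]$, equal to $0$ for $\delta\le d_j$ and to $1$ for $\delta\ge2d_j$. On $\{\delta\le2d_j\}$ the derivatives of $w$ of order $\le p_j$ are at most $\theta^{1-p_j}$. So $(1-\chi_j)w$ and $(\chi_{j+1}-\chi_j)w$ are negligible.

Call $Y$ \emph{$j$-admissible} if each $Y_\iota$ is compactly supported in the union of the $U_Q$ of its colour with $j_Q\le j$, and
$$\|Y\|_{2n}\le\epsilon_0,\qquad\|Y\|_{k+2n}\le c_k\theta^k\quad\text{for all }k.$$
Then the coefficients of the generators of the flows have $C^{k+1}$-norm at most $C_k\theta^k$. Differentiating the flow equation and applying Gronwall's inequality gives the same bounds for the flows and their inverses. By the chain rule, $W_\iota$, $\omega_\iota$, $\Pi_\col$, $\Pi$ and their inverses are bounded for each norm $|\cdot|_k$, uniformly in $j$. By the last formula in the proof of Lemma \ref{order}, each derivative of a flow in a direction $\Delta$ inserts one generator $D_\Delta$. So for $\Delta=O(a)$ with $a\le\theta^{-2n}$,
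\begin{equation}\label{quad}
\Psi'(Y)\Delta=O(\theta^{2n}a),\qquad\Psi(Y+\Delta)-\Psi(Y)-\Psi'(Y)\Delta=O(\theta^{4n}a^2).
\end{equation}

\medskip\noindent\textbf{Step 5: The linear equation.}

\begin{lemma}\label{solver}
Let $Y$ be $j$-admissible. Let $u=O(a)$, with $a\le1$, be a path in $V$ which is supported in $\{\delta\ge d_j/2\}$ and vanishes at $t=0$. Then
$$T_YZ\equiv\partial(u-e),$$
where $e$ is negligible and supported in $\{\delta\ge d_j/5\}$, and $Z=O(\theta^4a)$ vanishes at $t=0$. Each $Z_\iota$ is supported in the sets $R^+_{Q,i}$ of its colour with $j_Q+i\le j$.
\end{lemma}
\begin{proof}
All operations below are linear and pointwise in $t$. If $\pi_Qu\ne0$ then $j_Q\le j$. By bounded overlap we may treat one such $Q$, of colour $\col$. By (ii), $u_0:=\Pi_\col^{-1}(\pi_Qu)$ is supported in $\{|z|\le2\}=R_{Q,0}$. It suffices to solve $\sum_\iota\omega_\iota(1-\gamma_\iota)Z_\iota\equiv\partial(u_0-e_Q)$ with $\iota$ of colour $\col$, and to put $e=\sum_Q\Pi_\col e_Q$. Since $h_ir_Q\ge\theta^{-1/4}$ for $j_Q+i\le j$, all cutoffs used are $O(1)$.

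\emph{Transport.} Let $i<j-j_Q$, and let $u_i$ be supported in $R_{Q,i}$. Take $\iota=(\col,l(Q),i\bmod4)$, and drop the indices from $\omega_\iota,\gamma_\iota,h_i,\sigma_{Q,i},B_{l(Q)}$. By (i), $\omega^{-1}u_i$ is supported where $3.8\le\eta/h\le12.2$. With a fixed partition of unity in the variable $\eta/h$, write $\omega^{-1}u_i=\sum_\mu y_\mu$. Here $\mu\in\frac14\mathbb Z\cap[3.5,12.5]$, and $y_\mu$ is supported where $|\eta/h-\mu|\le1/4$. Put
$$q_\mu:=\Big\lfloor\frac{(\mu-3.5)hr_Q}{\sigma\varrho_Q}\Big\rfloor,\qquad u_{i+1}:=\omega\sum_\mu\gamma^{q_\mu}y_\mu,\qquad Z^{(i)}:=\partial\sum_\mu\sum_{0\le q<q_\mu}\gamma^qy_\mu .$$
The sum telescopes: $\omega(1-\gamma)Z^{(i)}\equiv\partial(u_i-u_{i+1})$. We add $Z^{(i)}$ to $Z_\iota$.

On $R^+_{Q,i}$ we have $G_\iota=\sigma B$. There, each application of $\gamma$ lowers $\eta$ by $\sigma\varrho_Q/r_Q\le h/100$ and moves $z$ by the same amount, up to one percent. So the support of $y_\mu$ travels inside $R^+_{Q,i}$, by at most $9.1h$, and arrives in $\{3h\le\eta\le4h\}$. By (i), $u_{i+1}$ is supported in $R_{Q,i+1}$.

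Further $\gamma^qy_\mu=e^{q\sigma D_B}y_\mu$ with $q\sigma\le9$. Hence $|u_{i+1}|_k\le C_k|u_i|_k$. There are at most $j$ steps, so $u_i=O(\theta a)$ for all $i$. As $q_\mu\le9\theta^2$, we get $Z^{(i)}=O(\theta^4a)$. Different $i$ with the same $\iota$ contribute with disjoint supports.

\emph{Removal.} Now let $i=j-j_Q$, so that $\sigma=\theta^{-2}$. Write $\omega_l,\gamma_l$ for the operators with index $(\col,l,i\bmod4)$. By (iii) we have $u_i=\sum_l\omega_l(B_l\otimes y_l)$, where $y_l=O(\theta a)$ is supported in $\omega_l^{-1}(R_{Q,i})$.

Choose a Schwartz function $\lambda$ on $\R$ such that the convolution of $\lambda$ with $1_{[0,1]}$ has integral $1$ and vanishing higher moments. (For its Fourier transform, divide a bump function at $0$ by the transform of $1_{[0,1]}$.) Put
$$Z^{l}:=-\frac1\sigma\int_{|s|\le\theta^{1/2}}\lambda(s)\,e^{\sigma sD_{B_l}}y_l\,ds=O(\theta^3a).$$
The flow times are at most $2\theta^{-3/2}$, so all supports stay inside $R^+_{Q,i}$, and
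$$(1-\gamma_l)Z^l=[B_l,\tilde y_l],\qquad\tilde y_l:=\int_0^1\!\!\int_{|s|\le\theta^{1/2}}\lambda(s)\,e^{\sigma(s+s')D_{B_l}}y_l\,ds\,ds'.$$
Expand the exponential to order $p$. Up to negligible terms, the moment conditions leave only $y_l$ and a remainder $O(\sigma^p\theta^p\cdot\theta a)=O(\theta^{1-p})$. So $y_l-\tilde y_l$ is negligible. We add $Z^l$ to $Z_{(\col,l,i\bmod4)}$, and put $e_Q:=\sum_l\omega_l(B_l\otimes(y_l-\tilde y_l))$.
\end{proof}

\medskip\noindent\textbf{Step 6: The iteration.}
Let $\Lambda_0:=8n+30$, and let $j_0\ge j_*$ be large. For $j\ge j_0$ we construct $j$-admissible $Y_j$, and paths $v_j$ supported in $\{\delta\ge d_j\}$, such that
\begin{equation}\label{ind}
\partial(\Psi(Y_j)+v_j)\equiv\partial(\chi_jw),\qquad a_j:=\|v_j\|_0\le\theta_j^{-\Lambda_0}.
\end{equation}
We start with $Y_{j_0}=0$ and $v_{j_0}=\chi_{j_0}w$. Once $j_0$ is fixed, we choose $L$ in Step 1 so large that \eqref{ind} holds for $j=j_0$.

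Given $Y=Y_j$ and $v_j$, put $\tilde v:=S_\theta v_j$ and $u:=\Pi\int_0^t\Pi^{-1}\tilde v$. Then $u=O(a_j)$, and by (ii) it is supported in $\{\delta\ge d_j/2\}$. Take $Z$ and $e$ from Lemma \ref{solver}, and define
$$\Delta^0:=\partial_tZ+[Y,Z],\qquad\Delta:=S_{\theta_{j+1}}\Delta^0,\qquad Y_{j+1}:=Y+\Delta.$$
Both $\Delta^0$ and $\Delta$ are $O(\theta^5a_j)$. Their difference is negligible, since $\theta_{j+1}=\theta^{3/2}$.

For $j_0$ large we have $\|\Delta^0\|_0\le\theta^{6-\Lambda_0}$, and therefore $\|\Delta\|_{k+2n}\le c_k\theta_{j+1}^k/\theta_j$. Summing over the stages so far gives the bounds required of $Y_{j+1}$, provided $\sum_{j\ge j_0}\theta_j^{-1}\le\min(1,\epsilon_0/c_0)$. The smoothing radius is much smaller than $h_ir_Q$, so supports remain inside the sets $U_Q$. Thus $Y_{j+1}$ is $(j+1)$-admissible.

By Lemma \ref{comm} b) we have $\partial\Psi'(Y)\Delta^0\equiv\partial\big(\tilde v-\Pi\,\partial_t(\Pi^{-1}e)\big)$. So the congruence in \eqref{ind} holds at stage $j+1$ if we put
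\begin{align*}
v_{j+1}:={}&(v_j-\tilde v)+\Pi\,\partial_t(\Pi^{-1}e)-\Psi'(Y)(\Delta-\Delta^0)+(\chi_{j+1}-\chi_j)w\\
&-\big(\Psi(Y+\Delta)-\Psi(Y)-\Psi'(Y)\Delta\big).
\end{align*}
By (ii) and $d_{j+1}\le d_j/10$, all five terms are supported in $\{\delta\ge d_{j+1}\}$. The second, third and fourth are negligible, and by \eqref{quad} the last is $O(\theta^{4n+10}a_j^2)$.

In particular $\|v_{j+1}\|_k\le C_k\|v_j\|_k+C_k\theta_j^k$. As $\|v_{j_0}\|_k\le C_k$, this yields $\|v_{j+1}\|_k\le C_k'\theta_j^{k+1}$. The same bound at the previous stage gives
$$\|v_j-\tilde v\|_k\le C\,\theta_j^{-p}\,\theta_{j-1}^{k+p+1}\quad\text{for all }p,$$
so the first term is negligible too. Hence
\begin{equation}\label{rec}
a_{j+1}\le C\theta_j^{4n+10}a_j^2+C_p\theta_j^{-p}\quad\text{for all }p.
\end{equation}
For $j_0$ large this gives $a_{j+1}\le\theta_{j+1}^{-\Lambda_0}$, which closes the induction.

By \eqref{rec}, if $a_j\theta_j^p$ is bounded for some $p\ge\Lambda_0$, then so is $a_j\theta_j^{p+1}$. Thus $a_j$ decays faster than every power of $\theta_j$. It follows that $Y_j$ converges in $C^\infty$ to some $Y$, and that $v_j\to0$ and $\chi_jw\to w$ in $C^\infty$. Since $K$ is closed, $\partial\Psi(Y)\equiv\partial w$. By Lemma \ref{comm} a) and \eqref{displ}, we conclude that $\ev(\partial w)\in N$.\hfill$\square$

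\subsection{Proof of Prop.~\ref{level}}\label{app:level}

Let $\lambda:=\rho\circ\partial$, a differential operator of order at most $r:=\ell+1$. If $v$ lies in $I^n$, then $\lambda(v)$ lies in $I$, so $\ev(\partial v)\in\cC(I)$. This proves the last statement. Let $I_\lambda$ be the ideal generated by all $\lambda(v)u$, that is, by all $[\rho(P),\rho(Q)]u$.

We first show that $I_\rho\subset\sqrt{I_\lambda}$. The ideal $I_\lambda$ is stable under every vector field $X=\rho(P)$. In characteristic zero, so is every minimal prime $\mathfrak p$ over it \cite[\S3.3]{Di}. Suppose that $I_\rho\not\subset\mathfrak p$. Put $T_uQ:=\rho(Q)u$, and let $\mathrm{ad}_w$ denote the commutator with multiplication by a function $w$. Let $q\ge0$ be maximal such that $\mathrm{ad}_w^q(T_u)Q\notin\mathfrak p$ for some $w,u,Q$. The operator $X\circ T_u-T_{Xu}$ takes values in $\mathfrak p$. Applying $\mathrm{ad}_w^{q+1}$ to it gives
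$$(Xw)\cdot\mathrm{ad}_w^q(T_u)Q\in\mathfrak p\quad\text{for all }X,w,u,Q.$$
For suitable $X,u,Q$, both factors are non-zero polynomial functions of $w$ with values in the domain $C^\infty(M)/\mathfrak p$. This is a contradiction.

Now let $\eps\in I$. We must show that a power of $\eps$ lies in the level of $\El(I^k)$. By the above we may assume $\eps\in I_\lambda$. Let $p\ge\max(k,3r+3)$. Since $\mathrm{ad}_\eps^{r+1}\lambda=0$, each $\eps^{p+r}\lambda(v)$ is a $C^\infty(M)$-linear combination of vector fields $\lambda(\eps^pv')$. Hence $\eps^{p+r+1}=\sum_ia_iX_i(u_i)$ with $X_i=\lambda(\eps^pv_i)$. The flows of the $X_i$ come from $\El(I^k)$. As $X_i$ is divisible by $\eps^{p-r}$, Taylor's formula gives
$$\frac1\tau\sum_ia_i\big(u_i\circ\exp(\tau X_i)-u_i\big)=\eps^{p+r+1}(1+\tau\eps b_\tau),$$
with $b_\tau$ smooth in $(\tau,x)$. Since $\eps$ has compact support, the last factor is invertible for small $\tau$.\hfill$\square$

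\begin{thebibliography}{99}
\bibitem{Av} A. Avila, Distortion elements in $\mathrm{Diff}^\infty(\R/\mathbb Z)$, arXiv:0808.2334.
\bibitem{Ba} A. Banyaga, Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique, \emph{Comment. Math. Helv.} 53 (1978).
\bibitem{Bass} H. Bass, $K$-theory and stable algebra, \emph{Publ. Math. IH\'ES} 22 (1964).
\bibitem{Di} J. Dixmier, \emph{Enveloping algebras}, North-Holland, 1977.
\bibitem{Ep} D. B. A. Epstein, The simplicity of certain groups of homeomorphisms, \emph{Compositio Math.} 22 (1970).
\bibitem{Fu} K. Fukui, Homologies of the group $\mathrm{Diff}^\infty(\R^n,0)$ and its subgroups, \emph{J. Math. Kyoto Univ.} 20 (1980).
\bibitem{Gr} J. Grabowski, Quasi-derivations and QD-algebroids, arXiv:math/0301234.
\bibitem{GG} J. Grabowski and K. Grabowska, The Lie algebra of a Lie algebroid, arXiv:math/0203053.
\bibitem{GKP} J. Grabowski, D. Khudaverdyan and N. Poncin, The supergeometry of Loday algebroids, arXiv:1103.5852.
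\bibitem{HR} S. Haller and T. Rybicki, On the perfectness of nontransitive groups of diffeomorphisms, arXiv:math/9902095.
\bibitem{HRT} S. Haller, T. Rybicki and J. Teichmann, Smooth perfectness for the group of diffeomorphisms, arXiv:math/0409605.
\bibitem{He} M. R. Herman, Sur le groupe des diff\'eomorphismes du tore, \emph{Ann. Inst. Fourier} 23 (1973).
\bibitem{LLR} C. Laurent-Gengoux, R. Louis and L. Ryvkin, An invitation to singular foliations, arXiv:2407.14932.
\bibitem{Ma1} J. N. Mather, The vanishing of the homology of certain groups of homeomorphisms, \emph{Topology} 10 (1971).
\bibitem{Ma2} J. N. Mather, Commutators of diffeomorphisms, \emph{Comment. Math. Helv.} 49 (1974).
\bibitem{Mc} D. McDuff, The lattice of normal subgroups of the group of diffeomorphisms or homeomorphisms of an open manifold, \emph{J. London Math. Soc.} 18 (1978).
\bibitem{Mo} J. Moser, A new technique for the construction of solutions of nonlinear differential equations, \emph{Proc. Nat. Acad. Sci. USA} 47 (1961).
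\bibitem{Ry1} T. Rybicki, The identity component of the leaf preserving diffeomorphism group is perfect, \emph{Monatsh. Math.} 120 (1995).
\bibitem{Ry3} T. Rybicki, Commutators of contactomorphisms, \emph{Adv. Math.} 225 (2010).
\bibitem{Ry2} T. Rybicki, Correspondence between diffeomorphism groups and singular foliations, arXiv:1103.3623.
\bibitem{Se} F. Sergeraert, Feuilletages et diff\'eomorphismes infiniment tangents \`a l'identit\'e, \emph{Invent. Math.} 39 (1977).
\bibitem{Th} W. Thurston, Foliations and groups of diffeomorphisms, \emph{Bull. Amer. Math. Soc.} 80 (1974).
\bibitem{Wi} J. S. Wilson, The normal and subnormal structure of general linear groups, \emph{Proc. Cambridge Philos. Soc.} 71 (1972).
\bibitem{ZZ} M. Zambon and C. Zhu, Higher Lie algebra actions on Lie algebroids, \emph{J. Geom. Phys.} 64 (2013).
\end{thebibliography}

\end{document}
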